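\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,array,enumerate}
\usepackage[margin=2.4cm]{geometry}

\title{Homotopy types of gapped $J$-unitaries, $J$-isometries \\ and $J$-selfadjoints on complex and Real Krein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\DM}{{\mathbb D}}
\newcommand{\UM}{{\mathbb U}}
\newcommand{\FM}{{\mathbb F}}
\newcommand{\LM}{{\mathbb L}}
\newcommand{\VM}{{\mathbb V}}
\newcommand{\FH}{{\mathbb{FH}}}
\newcommand{\FU}{{\mathbb{FU}}}
\newcommand{\GU}{{\mathbb{GU}}}
\newcommand{\FI}{{\mathbb{FI}}}
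\newcommand{\GI}{{\mathbb{GI}}}
\newcommand{\FS}{{\mathbb{FS}}}
\newcommand{\GS}{{\mathbb{GS}}}
\newcommand{\KS}{{\mathbb{KS}}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Dd}{{\cal D}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Ii}{{\cal I}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Qq}{{\cal Q}}
\newcommand{\Ww}{{\cal W}}
\newcommand{\Xx}{{\cal X}}
\newcommand{\Yy}{{\cal Y}}
\newcommand{\gL}{{\mathfrak g}}
\newcommand{\kL}{{\mathfrak k}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\maketitle

\begin{abstract}
On a Krein space $(\Kk,J)$, with or without a Real structure, the essentially $\SM^1$-gapped $J$-unitaries are shown to be homotopy equivalent to the free loop space of the $J$-hermitian $\RM$-Fredholm operators. This yields all their homotopy groups, and implies that the global Krein signature and the secondary $\ZM_2$-invariants label their connected components. Up to weak equivalence the same holds for unbounded $J$-isometries, which proves a conjecture of Schulz-Baldes and Villegas-Blas. For unbounded $J$-selfadjoint operators one obtains the based loop space instead, and the signature ceases to be a homotopy invariant.
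\end{abstract}

\section{Introduction}
\label{sec-intro}

Let $J$ be a selfadjoint unitary with two infinite dimensional eigenspaces on a separable Hilbert space $\Kk$. On the Krein space $(\Kk,J)$ one has the $J$-unitary operators, which are the invertible solutions of $T^*JT=J$, and the $J$-hermitian operators, which satisfy $H^*J=JH$. If such an operator has only discrete spectrum on the unit circle or the real axis respectively, it is called essentially gapped, and the signature of $J$ on the corresponding spectral subspace is its global Krein signature. This homotopy invariant was introduced for $J$-unitaries by Schulz-Baldes \cite{SB1}. The main result of Schulz-Baldes and Villegas-Blas \cite{SV1} is that it labels the components of the essentially gapped $J$-hermitians, which can be retracted to the Fredholm operators. In presence of one of four Real symmetries they obtain four of the classifying spaces of Atiyah and Singer \cite{AS} instead. Let $\FM$ denote the classifying space arising in any of these five cases. For $J$-unitaries, \cite{SV1} constructs secondary $\ZM_2$-invariants and thus gives lower bounds on the set of components. It is left open there whether these bounds are sharp, even without Real symmetry. For unbounded $J$-isometries, the connectedness of the level sets of the signature is stated as a conjecture. We are not aware of later progress on these questions.

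\vspace{.2cm}

This paper extends the classification of the $J$-hermitians to all other essentially gapped classes of \cite{SV1}, in all five symmetry cases and for all homotopy groups. The central result is that the essentially gapped $J$-unitaries have the homotopy type of the free loop space $\Ll\FM\simeq\FM\times\Omega\FM$ (Theorem~\ref{theo-main}). The first factor is the space of $J$-hermitians, while the second one is new. It follows that the invariants of \cite{SB1,SV1} are complete (Theorem~\ref{theo-components}), and that the secondary invariant of the group O$(\infty,\infty)$ stems from the fundamental group of the real Fredholm operators. The proof has two parts. The larger class of $\SM^1$-Fredholm $J$-unitaries is defined by a condition in the Calkin algebra, and it is identified with the loop space by means of Kuiper's theorem (Proposition~\ref{prop-loop}). Then the operators in this class which fail to be gapped are shown to form a set of infinite codimension (Proposition~\ref{prop-generic}).

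\vspace{.2cm}

Next we turn to unbounded operators with the gap topology. Passing from $J$-unitaries to $J$-isometries does not change the weak homotopy type (Theorem~\ref{theo-isometries}). On the level of $\pi_0$ this is the conjecture of \cite{SV1}, together with its four Real analogues (Corollary~\ref{coro-conjecture}). Passing from $J$-hermitians to unbounded $J$-selfadjoints, on the other hand, replaces $\FM$ by $\Omega\FM$ (Theorem~\ref{theo-selfadjoints}). In particular, the signature is not a homotopy invariant on this last class, contrary to a statement in Section~4 of \cite{SV1}. For ordinary Fredholm operators, the comparison of bounded and unbounded classes is due to Joachim \cite{Joa} and Prokhorova \cite{Pro}, and the proof of Theorem~\ref{theo-selfadjoints} uses deformations of a type familiar from that context.

\vspace{.2cm}

The $J$-unitaries and $J$-isometries considered here occur as transfer operators of half-space topological insulators, where the Fredholm operators that are not gapped describe flat bands of edge states \cite{SV2}. For such transfer operators, viewed as abstract operators on a Krein space, the results say that the list of invariants in \cite{SV2} cannot be enlarged, and that flat bands can be removed from any compact family with finitely many parameters by a small perturbation respecting the symmetry.

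\section{Homotopy types for bounded operators on Krein spaces}
\label{sec-bounded}

Throughout, $\Kk$ is a separable complex Hilbert space and $J=J^*=J^{-1}$ has infinite dimensional eigenspaces $\Kk_\pm$. A Real structure of kind $(\eta,\tau)\in\{-1,1\}^2$ in the sense of \cite{SV1} consists of a complex conjugation $\Cc$ commuting with $J$ and a real unitary $S$ with $S^2=\eta\,\one$ and $JS=\tau\,SJ$. Only the anti-unitary $\Theta=S\,\Cc$ will be needed. It satisfies
$$
\Theta^2\;=\;\eta\,\one\;,\qquad J\,\Theta\;=\;\tau\,\Theta\,J\;.
$$
The complex case and the four Real cases are treated simultaneously. In the complex case, all conditions and terms involving $\Theta$ are to be omitted. The arguments $(\Kk,J)$ and $(\Kk,J,S)$ used in \cite{SV1} are suppressed.

\vspace{.2cm}

The free and based loop spaces of a space $\Xx$ are denoted by $\Ll\Xx$ and $\Omega\Xx$, and $\DM^k$ is the closed unit ball of $\RM^k$. We will use the standard criterion that an inclusion $\Yy\subset\Xx$ is a weak homotopy equivalence if, for all $k\geq0$, every map $(\DM^k,\partial\DM^k)\to(\Xx,\Yy)$ is homotopic through maps of pairs to a map into $\Yy$.

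\subsection{Operator classes and classifying spaces}
\label{sec-classes}

Let $\Bb$ be the real $C^*$-algebra of bounded operators on $\Kk$ commuting with $\Theta$. It is invariant under $A\mapsto A^\sharp=JA^*J$. Further let $q$ be the quotient map onto the Calkin algebra of $\Kk$ and $\Qq=q(\Bb)$. If $f$ is holomorphic near $\sigma(A)\cup\overline{\sigma(A)}$ and $f(\overline{z})=\overline{f(z)}$, then $A\in\Bb$ implies $f(A)\in\Bb$ and $f(A)^\sharp=f(A^\sharp)$. The same holds in $\Qq$, and this will be used without further mention.

\begin{defini}
\label{def-bounded}
The group of $J$-unitaries and its Lie algebra are
$$
\UM\;=\;\{T\in\Bb\,:\,T^\sharp T=TT^\sharp=\one\}\;,\qquad
\gL\;=\;\{B\in\Bb\,:\,B^\sharp=-B\}\;.
$$
The $J$-hermitians are the elements of $\imath\,\gL$. The following sets carry the norm topology.
\begin{enumerate}[{\rm (i)}]
\item $\FH$ is the set of $H\in\imath\,\gL$ such that $H-\lambda\,\one$ is Fredholm for all $\lambda\in\RM$.
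\item $\FU$ is the set of $T\in\UM$ such that $T-z\,\one$ is Fredholm for all $z\in\SM^1$.
\item $\GU$ is the set of essentially $\SM^1$-gapped $T\in\UM$, namely those for which $\sigma(T)\cap\SM^1$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{enumerate}
\end{defini}

By analytic Fredholm theory, $T\in\FU$ lies in $\GU$ as soon as one point of $\SM^1$ is in its resolvent set. Hence $\GU$ is open in $\FU$. In the complex case an operator in $\FU\setminus\GU$ is constructed in \cite{SB1}. In contrast, all operators in $\FH$ have discrete real spectrum \cite[Theorem~3]{SV1}.

\vspace{.2cm}

Let $\FM$ be the set of skewadjoint elements of $\FH$. In the grading of $J$, these are the operators $\imath\,\widehat{A}$ with
$$
\widehat{A}\;=\;\begin{pmatrix}0&A^*\\A&0\end{pmatrix}\;,\qquad A:\Kk_+\to\Kk_-\;\mbox{ Fredholm}\;.
$$
For the kinds $(1,1)$, $(-1,-1)$, $(-1,1)$ and $(1,-1)$, the condition $\widehat{A}\in\Bb$ means that $A$ is real, anti-symmetric, quaternionic and symmetric respectively. Thus $\FM$ is the classifying space of Atiyah and Singer for $K^0$ in the complex case, and for $KO^{-j}$ with $j=0,2,4,6$ in the Real cases (\cite{AS}, see also \cite[Corollary~1]{SV1} and \cite{SB2}). By \cite{AS} and Bott periodicity \cite{Bot}, it has the homotopy type of a loop space, and $\FM$ and $\Omega\FM$ are as listed in Table~\ref{tab-types}. Two consequences will be needed:
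\begin{enumerate}
\item[(F1)] The components of $\FM$ are labelled by $\Ind(A)\in\ZM$ in the complex case and for kind $(1,1)$, by $\Ind(A)\in2\,\ZM$ for kind $(-1,1)$, and by $\dim\Ker(A)\bmod 2$ for kind $(-1,-1)$. For kind $(1,-1)$, $\FM$ is connected.
\item[(F2)] The fundamental group of each component is $\ZM_2$ for kind $(1,1)$ and trivial otherwise.
\end{enumerate}

\begin{table}
\begin{center}
\begin{tabular}{|c|c||c|c||c|c||c|}
\hline
$(\eta,\tau)$ & $j$ & $\FM$ & $\Omega\FM$ & $\pi_0(\GU)$ & $\pi_1(\GU)$ & Invariant\\
\hline\hline
complex & & $\ZM\times\mathrm{BU}$ & $\mathrm{U}$ & $\ZM$ & $\ZM$ & $\Sig$\\
\hline\hline
$(1,1)$ & $0$ & $\ZM\times\mathrm{BO}$ & $\mathrm{O}$ & $\ZM\times\ZM_2$ & $\ZM_2\times\ZM_2$ & $(\Sig,\Sec)$\\
\hline
$(-1,-1)$ & $2$ & $\mathrm{O}/\mathrm{U}$ & $\mathrm{U}/\mathrm{Sp}$ & $\ZM_2$ & $\ZM$ & $\Sig_2$\\
\hline
$(-1,1)$ & $4$ & $\ZM\times\mathrm{BSp}$ & $\mathrm{Sp}$ & $2\,\ZM$ & $0$ & $\Sig$\\
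\hline
$(1,-1)$ & $6$ & $\mathrm{Sp}/\mathrm{U}$ & $\mathrm{U}/\mathrm{O}$ & $0$ & $\ZM$ & none\\
\hline
\end{tabular}
\caption{\sl The two factors of $\GU\simeq\FM\times\Omega\FM$ in terms of the stable classical groups, the first two homotopy groups of $\GU$, and the complete invariant of Section~\ref{sec-invariants}.}
\label{tab-types}
\end{center}
\end{table}

\begin{theo}
\label{theo-main}
In all five cases, the inclusion $\GU\subset\FU$ is a homotopy equivalence and
$$
\GU\;\simeq\;\FU\;\simeq\;\Ll\,\FH\;\simeq\;\FM\times\Omega\FM\;.
$$
\end{theo}

\begin{coro}
\label{coro-K}
For a finite CW complex $\Xx$, the homotopy classes of maps $\Xx\to\GU$ are in bijection with $K^0(\Xx\times\SM^1)$ in the complex case and with $KO^{-j}(\Xx\times\SM^1)$ in the Real cases. For all $k\geq0$, $\pi_k(\GU)$ is $\ZM$ in the complex case and $KO^{-j-k}(\mathrm{pt})\oplus KO^{-j-k-1}(\mathrm{pt})$ in the Real cases.
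\end{coro}

The corollary is immediate from the theorem, whose proof occupies the remainder of this section.

\subsection{Essential spectral splitting of $J$-hermitians}

The essential spectrum of an operator in $\FH$ or $\FU$ consists of two parts that are reflections of each other. This splitting will be encoded by a point of
$$
\Lambda\;=\;\{F\in\Qq\,:\,F^2=\one\,,\;F^\sharp=-F\}\;.
$$
By averaging, $q$ maps $\gL$ onto the real Banach space $\{b\in\Qq:b^\sharp=-b\}$. A surjective bounded linear map between Banach spaces has a continuous, possibly non-linear, right inverse \cite{BG}. Let us fix such a map $\ell:q(\gL)\to\gL$.

\begin{proposi}
\label{prop-hermitian}
Let $\sgn(z)$ be the sign of the real part of $z$. The inclusion $\FM\subset\FH$ and the map $\imath B\in\FH\mapsto\sgn(q(B))\in\Lambda$ are homotopy equivalences.
\end{proposi}

The first claim is the retraction statement of \cite{SV1}. The deformations used there are constructed for one operator at a time, from Riesz projections which jump when eigenvalues leave the real axis. We therefore give a proof in the Calkin algebra. Its first step is the usual one for essentially hyperbolic operators, see \cite{Gar}.

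\vspace{.2cm}

\noindent{\bf Proof.} For $\imath B\in\FH$, the element $b=q(B)$ has no imaginary spectrum and $\sgn(b)^\sharp=\sgn(-b)=-\sgn(b)$. Thus the second map is well-defined and continuous, with right inverse $F\mapsto\imath\,\ell(F)$. By the spectral mapping theorem, $(1-t)b+t\sgn(b)$ has no imaginary spectrum for $t\in[0,1]$. The homotopy $(1-t)B+t\,\ell(\sgn(b))$ hence shows that the right inverse is a homotopy inverse. With $\ell(F)$ replaced by its selfadjoint part, the same argument shows that the map restricts to a homotopy equivalence from $\FM$ to $\Lambda_0=\{F\in\Lambda:F=F^*\}$.

It remains to retract $\Lambda$ to $\Lambda_0$. For $F\in\Lambda$, both $F|F|^2F$ and $(|F|^2)^\sharp$ are equal to $FF^*=|F|^{-2}$. Therefore $F|F|^{-t}F=(|F|^{-t})^\sharp=|F|^t$, and this implies $F|F|^{-t}\in\Lambda$. At $t=1$ this is a unitary involution, hence in $\Lambda_0$, and points of $\Lambda_0$ do not move.
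\hfill$\Box$

\subsection{The $\SM^1$-Fredholm $J$-unitaries as a free loop space}

For $T\in\FU$ let us set $F_T=\chi(q(T))$, where $\chi$ is equal to $-1$ inside and $1$ outside of the unit circle. As $\chi(z^{-1})=-\chi(z)$, this defines a continuous map $\FU\to\Lambda$.

\begin{proposi}
\label{prop-loop}
There is a homotopy equivalence $\FU\to\Ll\Lambda$ which sends each $T$ to a loop starting at $F_T$.
\end{proposi}

The group $\UM$ acts on $\Lambda$ by $T\cdot F=q(T)Fq(T)^{-1}$. Both spaces in the proposition will be compared with
$$
\Ii\;=\;\{(F,T)\in\Lambda\times\UM\,:\,T\cdot F=F\}\;.
$$

\begin{lemma}
\label{lem-inertia}
The map $T\in\FU\mapsto(F_T,T)\in\Ii$ is a homotopy equivalence.
\end{lemma}

\noindent{\bf Proof.} The map is a homeomorphism onto its image $\Ii_0$. For $(F,T)\in\Ii$, the idempotents $e_\pm=\frac12(\one\pm F)$ commute with $q(T)$ and satisfy $e_\pm^\sharp=e_\mp$. We claim that $(F,T)\in\Ii_0$ if and only if the spectral radius of $q(T)e_-$ is less than $1$. This is clearly necessary. If it holds, then also $q(T)^{-1}e_+=(q(T)e_-)^\sharp$ has spectral radius less than $1$. So the spectrum of $q(T)$ in the corner of the Calkin algebra given by $e_-$ lies inside of $\SM^1$, and that in the corner given by $e_+$ lies outside. Hence $T\in\FU$ and $F_T=F$. Now consider
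$$
h_t(F,T)\;=\;\big(F,\,T\exp(t\rho\,\ell(F))\big)\;,\qquad\rho\;=\;\|q(T)e_-\|\;,\qquad t\in[0,1]\;.
$$
As $q(\exp(t\rho\,\ell(F)))=\exp(t\rho F)$ commutes with $F$, this is a homotopy of $\Ii$ starting at the identity. It multiplies $q(T)e_-$ by $e^{-t\rho}$. Thus it leaves $\Ii_0$ invariant, and $h_1(\Ii)\subset\Ii_0$ because $\rho\,e^{-\rho}<1$.
\hfill$\Box$

\begin{lemma}
\label{lem-fibration}
The group $\UM$ is contractible, and $\alpha(F,T)=(F,T\cdot F)$ defines a Hurewicz fibration $\alpha:\Lambda\times\UM\to\Lambda\times\Lambda$.
\end{lemma}

\noindent{\bf Proof.} As $\UM$ is $*$-invariant, $T|T|^{-t}$ retracts $\UM$ to the group of unitaries commuting with $J$ and $\Theta$. For $\tau=-1$, this group is isomorphic to the unitary group of $\Kk_+$. Otherwise it is the product of two unitary groups of infinite dimensional complex, real or quaternionic Hilbert spaces. All these groups are contractible by Kuiper's theorem \cite{Kui}.

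Let $F'\in\Lambda$ be close to $F\in\Lambda$. Then $w=\frac12(\one+F'F)$ is close to $\one$ and satisfies $wF=F'w$ and $w^\sharp F'=Fw^\sharp$. Hence $w^\sharp w$ commutes with $F$, and $u=w(w^\sharp w)^{-\frac12}$ satisfies $u^\sharp=u^{-1}$ and $uFu^{-1}=F'$. As $u$ is close to $\one$, one has $\log(u)\in q(\gL)$. Therefore $g(F',F)=\exp(\ell(\log u))\in\UM$ is continuous in $F'$ and $g(F',F)\cdot F=F'$. Given $(F_0,F_1)\in\Lambda\times\Lambda$, the map
$$
(F'_0,F'_1,T)\;\mapsto\;\big(F'_0,\;g(F'_1,F_1)\,T\,g(F'_0,F_0)^{-1}\big)
$$
now trivializes $\alpha$ over a neighborhood of $(F_0,F_1)$, with the possibly empty fibre $\{T\in\UM:T\cdot F_0=F_1\}$. A locally trivial bundle over a metric space is a Hurewicz fibration \cite{Dol}.
\hfill$\Box$

\vspace{.2cm}

The last step is a variant of the well-known description of the free loop space of a classifying space by the conjugation action of the group.

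\vspace{.2cm}

\noindent{\bf Proof} of Proposition~\ref{prop-loop}. Choose a homotopy $\gamma_t:\UM\to\UM$ with $\gamma_0(T)=\one$ and $\gamma_1(T)=T$. Let $\beta(F,T)$ be the path $t\mapsto\gamma_t(T)\cdot F$. Then $\beta:\Lambda\times\UM\to C([0,1],\Lambda)$ is a fibre preserving map from $\alpha$ to the fibration given by evaluation at both end points. It is a homotopy equivalence, because evaluation at $t=0$ is one, and so is its composition with $\beta$, which is the projection $\Lambda\times\UM\to\Lambda$. By Dold's theorem \cite[Theorem~6.1]{Dol}, a fibre preserving map between Hurewicz fibrations over the same base which is a homotopy equivalence is a fibre homotopy equivalence. Its restriction over the diagonal of $\Lambda\times\Lambda$ is thus a homotopy equivalence $\Ii\to\Ll\Lambda$. Lemma~\ref{lem-inertia} concludes the proof.
\hfill$\Box$

\subsection{From the Fredholm property to the essential gap}
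\label{sec-generic}

\begin{proposi}
\label{prop-generic}
The inclusion $\GU\subset\FU$ is a weak homotopy equivalence.
\end{proposi}

Let $\kL$ be the separable real Banach space of compact operators in $\gL$, and let $\Gamma$ be the open upper half of $\SM^1$. For $T\in\FU$ and $B\in\kL$ with $\|B\|<1$ set
$$
T_B\;=\;T\,(\one+B)(\one-B)^{-1}\;.
$$
This is a compact perturbation of $T$ within $\UM$. As the argument will be used again in Section~\ref{sec-selfadjoints}, let us list the properties on which it relies.
\begin{enumerate}
\item[(a)] $(T,B)\mapsto T_B\in\FU$ is continuous, $T_0=T$, and $\GU$ is open in $\FU$.
\item[(b)] For $T\in\FU$ and $z\in\Gamma$, the operator $T-z\,\one$ is Fredholm with $\Ker((T-z\,\one)^*)=J\Ker(T-z\,\one)$, and $\Theta$ maps $\Ker(T-z\,\one)$ into $\Ker(T-z'\,\one)$ for some $z'\notin\Gamma$. Moreover, $T\in\GU$ if and only if $\Ker(T-z\,\one)=\{0\}$ for some $z\in\Gamma$.
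\item[(c)] The map $B\mapsto T_B$ is smooth. For every $B$ and every $Y\in\kL$, it has a directional derivative $\dot{T}$ at $B$ such that $\phi^*J\dot{T}\phi=\mu(z)\,\phi^*JY\phi$ for all $z\in\Gamma$ and $\phi\in\Ker(T_B-z\,\one)$, where $\mu(z)\not=0$ depends only on $z$.
\end{enumerate}
Here (a) is clear, and (b) follows from $T^*=JT^{-1}J$ and analytic Fredholm theory, with $z'=\overline{z}$. For (c), the derivative in the direction $\frac12(\one+B)Y(\one-B)\in\kL$ is $T_BY$, and $\phi^*JT_B=z\,\phi^*J$.

\vspace{.2cm}

An operator which is not gapped has eigenvectors at all points of $\Gamma$. They are linearly independent, and each of them leads to an independent constraint on the perturbations preserving this situation.

\begin{lemma}
\label{lem-codim}
Let $T\in\FU$ and $N\geq1$. The set $\Sigma=\{B\in\kL:\|B\|<1,\;T_B\notin\GU\}$ is contained in a countable union of smooth submanifolds of $\kL$ of codimension $N$.
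\end{lemma}

\noindent{\bf Proof.} By (b), $\Sigma$ is the union over $m\geq1$ of the sets
$$
\Sigma_m\;=\;\Big\{B\in\kL\,:\,\|B\|<1\,,\;\;\min_{z\in\Gamma}\,\dim\Ker(T_B-z\,\one)=m\Big\}\;.
$$
As $\kL$ is separable, it suffices to show that each $B_0\in\Sigma_m$ has a neighborhood in which $\Sigma_m$ is contained in a submanifold of codimension $N$. The kernel dimension of Fredholm operators is upper semicontinuous, so the minimum for $B_0$ is attained on an open subset of $\Gamma$. Choose distinct points $z_1,\ldots,z_N$ in it and isometries $\Psi_n:\CM^m\to\Kk$ with range $\Ker(T_{B_0}-z_n\one)$. Set
$$
M_n(B)\;=\;\begin{pmatrix}T_B-z_n\one&J\Psi_n\\\Psi_n^*&0\end{pmatrix}\;.
$$
By (b), $M_n(B_0)$ is invertible, and its inverse has second column $\binom{\Psi_n}{0}$ and second row $(\Psi_n^*J,0)$. For $B$ near $B_0$ let $E_n(B)$ be the lower right $m\times m$ entry of $M_n(B)^{-1}$. The operator $\Psi_n^*$ maps $\Ker(T_B-z_n\one)$ bijectively onto $\Ker(E_n(B))$. Hence all $E_n$ vanish on $\Sigma_m$ near $B_0$. Moreover, the derivative of $E_n$ at $B_0$ is $-\Psi_n^*J\dot{T}\Psi_n$.

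Let $\phi_n$ be the first column of $\Psi_n$. By (b), the eigenvectors $\phi_1,\ldots,\phi_N$ are linearly independent modulo the span of $\Theta\phi_1,\ldots,\Theta\phi_N$. So there are $\psi_1,\ldots,\psi_N\in\Kk$ with $\psi_l^*\phi_n=\delta_{l,n}$ and $\psi_l^*(\Theta\phi_n)=0$. Then
$$
Y_l\;=\;\imath J\psi_l\psi_l^*\,+\,\Theta\,(\imath J\psi_l\psi_l^*)\,\Theta^{-1}
$$
lies in $\kL$. Its second summand annihilates all $\phi_n$, so that $\phi_n^*JY_l\phi_n=\imath\,\delta_{l,n}$. Let $g_n(B)$ be the real part of the upper left entry of $\imath\,\mu(z_n)^{-1}E_n(B)$. In the direction associated to $Y_l$ by (c), the derivative of $g_n$ at $B_0$ is $\delta_{l,n}$. Thus $(g_1,\ldots,g_N)$ is a submersion near $B_0$, and its zero set is the desired submanifold.
\hfill$\Box$

\begin{lemma}
\label{lem-fibre}
Let $T\in\FU$ and let $\Ww\subset\kL$ be an open ball around $0$ of radius at most $1$. Then $\Ww_T=\{B\in\Ww:T_B\in\GU\}$ is non-empty and weakly contractible.
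\end{lemma}

\noindent{\bf Proof.} As $\Ww_T$ is open in the convex set $\Ww$, it is sufficient to approximate every map $f:\DM^k\to\Ww$, $k\geq0$, uniformly by maps avoiding $\Sigma$. By the Weierstrass theorem one may assume $f$ to be a polynomial. Apply Lemma~\ref{lem-codim} with $N=k+1$. For each of the submanifolds $\Mm$, the map $(x,B)\in\RM^k\times\Mm\mapsto B-f(x)\in\kL$ is a smooth Fredholm map of index $-1$, so all its values are critical. By the Sard-Smale theorem \cite{Sma}, the critical values of a smooth Fredholm map on a second countable Banach manifold form a meagre set. Hence there are arbitrarily small $B'\in\kL$ outside of all these countably many images, and then $f+B'$ avoids $\Sigma$.
\hfill$\Box$

\vspace{.2cm}

A map is called a Serre microfibration if, for every homotopy $\DM^n\times[0,1]$ in the base, every lift on $\DM^n\times\{0\}$ extends to a lift on $\DM^n\times[0,\epsilon]$ for some $\epsilon>0$. By a lemma of Weiss \cite[Lemma~2.2]{Wei}, a Serre microfibration with weakly contractible fibres is a Serre fibration.

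\vspace{.2cm}

\noindent{\bf Proof} of Proposition~\ref{prop-generic}. Let $f:(\DM^k,\partial\DM^k)\to(\FU,\GU)$. By (a) and compactness, $\Ww$ can be chosen so small that $f(x)_B\in\GU$ for all $x\in\partial\DM^k$ and $B\in\Ww$. The set $\{(x,B):f(x)_B\in\GU\}$ is open in $\DM^k\times\Ww$, so its projection to $\DM^k$ is a Serre microfibration. By Lemma~\ref{lem-fibre} it is a surjective Serre fibration, and therefore has a section $x\mapsto(x,B(x))$. Now $f(x)_{tB(x)}$, $t\in[0,1]$, is a homotopy of pairs from $f$ to a map into $\GU$.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-main}. The sets $\GU$ and $\FU$ are open in the Banach-Lie group $\UM$. A weak equivalence between metrizable Banach manifolds is a homotopy equivalence \cite{Pal2}, so the first claim follows from Proposition~\ref{prop-generic}. Propositions~\ref{prop-hermitian} and \ref{prop-loop} give $\FU\simeq\Ll\Lambda\simeq\Ll\,\FH\simeq\Ll\FM$. Finally, $\FM$ has the homotopy type of a CW complex and of a loop space, so multiplying based loops by constant loops is a homotopy equivalence $\FM\times\Omega\FM\to\Ll\FM$.
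\hfill$\Box$

\section{Complete invariants for gapped $J$-unitaries}
\label{sec-invariants}

For $T\in\GU$, let $\Ee_\lambda(T)$ be the generalized eigenspace of a discrete eigenvalue $\lambda$, and $\Ee_{\SM^1}(T)$ the sum of these spaces over $\lambda\in\SM^1$. The invariants of \cite{SB1,SV1} can be written as
\begin{equation}
\label{eq-invariants}
\begin{aligned}
\Sig(T)&\;=\;\Sig\big(J|_{\Ee_{\SM^1}(T)}\big)\;,\\
\Sec(T)&\;=\;\dim\Ee_1(T)\bmod2&&\mbox{for kind }(1,1)\;,\\
\Sig_2(T)&\;=\;\tfrac12\dim\Ee_{\SM^1}(T)\bmod2&&\mbox{for kind }(-1,-1)\;.
\end{aligned}
\end{equation}
For the last one, recall that $\Theta$-invariant subspaces have even dimension if $\eta=-1$.

\begin{theo}
\label{theo-components}
The connected components of $\GU$ are path connected and given as follows.
\begin{enumerate}[{\rm (i)}]
\item In the complex case, $\Sig:\pi_0(\GU)\to\ZM$ is a bijection.
\item For $(\eta,\tau)=(1,1)$, $(\Sig,\Sec):\pi_0(\GU)\to\ZM\times\ZM_2$ is a bijection.
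\item For $(\eta,\tau)=(-1,-1)$, $\Sig_2:\pi_0(\GU)\to\ZM_2$ is a bijection.
\item For $(\eta,\tau)=(-1,1)$, $\Sig:\pi_0(\GU)\to2\,\ZM$ is a bijection.
\item For $(\eta,\tau)=(1,-1)$, $\GU$ is connected.
\end{enumerate}
\end{theo}

The homotopy invariance of \eqref{eq-invariants} is known from \cite{SB1,SV1}. We include a proof which also covers unbounded operators.

\begin{lemma}
\label{lem-constant}
The maps \eqref{eq-invariants} are locally constant on $\GU$.
\end{lemma}

\noindent{\bf Proof.} Given $T_0\in\GU$, choose $r<1$ such that the annulus $r\leq|z|\leq r^{-1}$ meets $\sigma(T_0)$ only on $\SM^1$. For $T$ near $T_0$, the Riesz projection $P$ of $T$ for this annulus has finite rank, is continuous in $T$, commutes with $\Theta$ and satisfies $P^\sharp=P$. Hence $J$ is non-degenerate on $\Ran(P)$, with locally constant signature. On this finite dimensional space $T$ preserves the form $J$, so $\Ee_\lambda$ is dual to $\Ee_{1/\overline{\lambda}}$ and $J$-orthogonal to all other generalized eigenspaces. Furthermore $\Theta\Ee_\lambda=\Ee_{\overline{\lambda}}$.

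Decompose $\Ran(P)=\Ee_<\oplus\Ee_{\SM^1}\oplus\Ee_>$ according to the modulus of $\lambda$. The spaces $\Ee_<$ and $\Ee_>$ are isotropic, dual to each other and $J$-orthogonal to $\Ee_{\SM^1}$. Thus $\Sig(T)$ is the signature of $J$ on $\Ran(P)$. If $\eta=-1$, their common dimension is even, so $\dim\Ee_{\SM^1}$ is congruent to the rank of $P$ modulo $4$. Finally, in the Real cases $\lambda$ and $\lambda^{-1}$ have equal multiplicity. So $\dim\Ee_1$ has the parity of the total multiplicity in a small inversion invariant neighborhood of $1$, and this multiplicity is constant near $T_0$.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-components}. As $\GU$ is a manifold, components and path components coincide. By Propositions~\ref{prop-loop} and \ref{prop-generic}, $T\mapsto F_T$ induces a surjection $\pi_0(\GU)\to\pi_0(\Lambda)$ whose fibre over a component is the set of conjugacy classes of its fundamental group. By Proposition~\ref{prop-hermitian} and (F2), this surjection is two-to-one for kind $(1,1)$ and bijective otherwise.

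For $\imath\widehat{A}\in\FM$, the positive operator $T=\exp(\widehat{A})$ lies in $\GU$ and satisfies $F_T=\sgn(q(\widehat{A}))$ as well as $\Ee_{\SM^1}(T)=\Ker(A)\oplus\Ker(A^*)$. Therefore $\Sig(T)=\Ind(A)$, and $\Sig_2(T)=\dim\Ker(A)\bmod2$ for kind $(-1,-1)$. Except for kind $(1,1)$, Proposition~\ref{prop-hermitian} now shows that $\imath\widehat{A}\mapsto\exp(\widehat{A})$ induces a bijection $\pi_0(\FM)\to\pi_0(\GU)$. Together with (F1) this proves all claims but (ii).

For kind $(1,1)$ and $n\in\ZM$, choose a real $A$ of index $n$ with a unit vector $\phi=\Theta\phi$ in its kernel. Then $\exp(\widehat{A})$ and $(\one-2\phi\phi^*)\exp(\widehat{A})$ both lie in $\GU$, define the same point of $\Lambda$ and have signature $n$, while their values of $\Sec$ differ. By Lemma~\ref{lem-constant} they represent the two components of $\GU$ lying over the $n$th component of $\Lambda$.
\hfill$\Box$

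\vspace{.2cm}

\noindent{\bf Remark} In each of the five cases $A$ can be chosen invertible. Hence the spectrum of $T\in\GU$ can be removed from the unit circle by a path in $\GU$ if and only if the invariant in Table~\ref{tab-types} vanishes. Moreover, by Proposition~\ref{prop-generic} all invariants extend uniquely to locally constant functions on $\FU$, and these label the components of $\FU$.
\hfill$\diamond$

\section{Homotopy types for unbounded operators on Krein spaces}
\label{sec-unbounded}

\begin{defini}
\label{def-unbounded}
A closed densely defined operator $T$ is $J$-isometric if $(T\phi)^*J(T\psi)=\phi^*J\psi$ for all $\phi,\psi\in\Dd(T)$. A closed densely defined operator $H$ is $J$-selfadjoint if $JH$ is selfadjoint. In the Real cases, $\Theta T=T\Theta$ and $\Theta H=-H\Theta$ are required as well.
\begin{enumerate}[{\rm (i)}]
\item $\GI$ is the set of $J$-isometries with only discrete spectrum on $\SM^1$, and $\FI$ the set of those for which $T-z\,\one$ is Fredholm of index $0$ for all $z\in\SM^1$.
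\item $\GS$ is the set of $J$-selfadjoints with only discrete spectrum on $\RM$, and $\FS$ the set of those for which $H-\lambda\,\one$ is Fredholm for all $\lambda\in\RM$.
\end{enumerate}
\end{defini}

These are the sets of \cite{SV1}, except that the index condition has been added for $\FI$. It is automatic on $\GI$ and replaces the invertibility of $J$-unitaries. All sets carry the gap topology, given by the norm distance of the orthogonal projections on the graphs. The following facts from Chapter~IV of \cite{Kat} will be used. The graphs of bounded operators form an open set of subspaces, on which the gap topology is the norm topology and the gap is bounded by the norm distance. Inversion of injective operators is continuous, and the sum of a closed and a bounded operator is jointly continuous. The Fredholm property and the index are stable, and resolvents and Riesz projections are continuous. By analytic Fredholm theory, $\GI$ is therefore open in $\FI$, and $\GS$ is open in $\FS$.

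\vspace{.2cm}

The next criterion goes back to Eilenberg and Wilder \cite{EW}, see also \cite{Tor}. A proof is included because no regularity of the ambient space will be available.

\begin{lemma}
\label{lem-local}
Let $\Yy$ be a dense subset of a metric space $\Xx$. Suppose that every neighborhood $\Nn$ of a point of $\Xx$ contains a neighborhood $\Nn'$ of this point such that $\Nn'\cap\Yy$ can be contracted to a point within $\Nn\cap\Yy$. Then $\Yy\subset\Xx$ is a weak homotopy equivalence.
\end{lemma}

\noindent{\bf Proof.} Let $f:(\DM^k,\partial\DM^k)\to(\Xx,\Yy)$. By compactness, for each $\epsilon>0$ there is $\delta(\epsilon)\in(0,\epsilon]$ such that, for all $x\in f(\DM^k)$, every sphere in $\Yy$ within distance $\delta(\epsilon)$ of $x$ bounds a ball in $\Yy$ within distance $\epsilon$ of $x$. Given $\epsilon$, set $\epsilon_{k+1}=\epsilon$ and $\epsilon_{n-1}=\frac12\,\delta(\frac12\epsilon_n)$. Regard $f$ as a map on $\DM^k\times[0,1]$, and triangulate this cylinder so finely that $f$ varies by less than $\epsilon_0$ on each simplex. A map from the boundary of an $n$-simplex to $\Yy$ which is $\epsilon_{n-1}$-close to $f$ then extends to a map from the simplex to $\Yy$ which is $\epsilon_n$-close to $f$. On vertices, values $\epsilon_0$-close to $f$ exist by density. Induction over the skeleta shows, first, that $f$ is a uniform limit of maps $\DM^k\to\Yy$. Second, it shows that two such maps which are $\epsilon_0$-close to $f$ are connected by a homotopy in $\Yy$ which is $\epsilon$-close to $f$.

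Hence there are maps $f_m:\DM^k\to\Yy$ and homotopies in $\Yy$ from $f_{m+1}$ to $f_m$ which are $\frac1m$-close to $f$. Parametrizing them by $t\in[\frac1{m+1},\frac1m]$ gives a homotopy $h_t$ with $h_0=f$ and $h_t(\DM^k)\subset\Yy$ for all $t>0$. This is a homotopy of pairs.
\hfill$\Box$

\subsection{Essentially $\SM^1$-gapped $J$-isometries}

\begin{theo}
\label{theo-isometries}
In all five cases, the inclusions $\GU\subset\GI$ and $\FU\subset\FI$ are weak homotopy equivalences. Hence $\GI$ and $\FI$ have the weak homotopy type of $\FM\times\Omega\FM$.
\end{theo}

\begin{coro}
\label{coro-conjecture}
Theorem~\ref{theo-components} and Corollary~\ref{coro-K} hold with $\GI$ in place of $\GU$. In particular, in the complex case $\{T\in\GI:\Sig(T)=n\}$ is path connected for every $n\in\ZM$.
\end{coro}

Let us equip $\Kk\oplus\Kk$ with the form $J\oplus(-J)$ and write $L'$ for the complement of a subspace $L$ with respect to this form. The graph $L$ of a $J$-isometry $T$ satisfies $L\subset L'$, and $L'=\{(JT^*J\psi,\psi):\psi\in J\,\Dd(T^*)\}$. Let $\LM$ be the set of $J$-isometries whose graph is Lagrangian, namely $L=L'$. Equivalently, $T$ is injective with dense range and $T^{-1}=JT^*J$. The bounded elements of $\LM$ are precisely those of $\UM$.

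\begin{lemma}
\label{lem-Lagrangian}
$\FI$ and $\GI$ are open subsets of $\LM$.
\end{lemma}

\noindent{\bf Proof.} Let $L$ be the graph of $T\in\FI$, and $\Delta=\Delta'$ that of the identity. As $T-\one$ is Fredholm of index $0$, the space $L+\Delta$ is closed, with finite codimension equal to $\dim(L\cap\Delta)$. So $L'\cap\Delta=(L+\Delta)'$ has the same dimension as its subspace $L\cap\Delta$, and the two coincide. Consequently $L'\subset(L\cap\Delta)'=L+\Delta$, which gives $L'=L+(L'\cap\Delta)=L$. Openness follows from the stability of the index and the compactness of $\SM^1$.
\hfill$\Box$

\vspace{.2cm}

The main step is a local version of Kuiper's theorem.

\begin{lemma}
\label{lem-chart}
Every $T\in\LM$ has arbitrarily small neighborhoods $\Nn$ in $\LM$ such that $\Nn\cap\UM$ is non-empty and contractible.
\end{lemma}

\noindent{\bf Proof.} In the polar decomposition $T=w|T|$ the operator $w$ is unitary, and both factors commute with $\Theta$. The adjoint of $T^{-1}=JT^*J$ reads $w|T|^{-1}=(JwJ)(J|T|J)$. By uniqueness of the polar decomposition, $JwJ=w$ and $J|T|J=|T|^{-1}$. Left multiplication by $w$ is thus an isometry of $\LM$ preserving $\UM$, and we may assume $T=|T|$.

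Let $0<\epsilon<1$ and let $p_-$, $p_0$, $p_+$ be the spectral projections of $T$ for $[0,\epsilon)$, $[\epsilon,\epsilon^{-1}]$, $(\epsilon^{-1},\infty)$. They lie in $\Bb$ and satisfy $Jp_\pm J=p_\mp$ and $Jp_0J=p_0$. If $T$ is unbounded, $p_+$ has infinite rank. If $T$ is bounded, we take $\epsilon$ so small that $p_\pm=0$. Set
$$
c\;=\;p_-+(\one+T^2)^{-\frac12}p_0\;,\qquad s\;=\;T(\one+T^2)^{-\frac12}p_0+p_+\;,\qquad Q\;=\;\begin{pmatrix}c&s\\s&-c\end{pmatrix}\;.
$$
Then $cs=sc$, $c^2+s^2=\one$ and $JcJ=s$. Hence $Q$ is a unitary commuting with $\Theta\oplus\Theta$, and
$$
Q^*\begin{pmatrix}J&0\\0&-J\end{pmatrix}Q\;=\;\begin{pmatrix}0&J\\J&0\end{pmatrix}\;.
$$
For the form on the r.h.s., the complement of the graph of a bounded operator $X$ is the graph of $-X^\sharp$. Therefore
$$
X\in\gL\;\mapsto\;L_X\;=\;\big\{\big((c+sX)\phi,\,(s-cX)\phi\big)\,:\,\phi\in\Kk\big\}
$$
is a homeomorphism onto an open subset of the $\Theta\oplus\Theta$-invariant Lagrangian subspaces, and it does not increase distances. The subspace $L_X$ is the graph of an element of $\UM$ if and only if $c+sX$ is invertible. The graph of $T$ corresponds to $X_T=T^{-1}p_+-Tp_-$, and $\|X_T\|\leq\epsilon$.

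Every $X\in\gL$ can be written uniquely as
$$
X\;=\;Z+a-a^\sharp\;,\qquad a\in p_+\Bb p_+\;,\qquad Z\in\gL\;\mbox{ with }\;p_+Zp_+=0\;,
$$
where $a$ and $Z$ vary independently and $a^\sharp\in p_-\Bb p_-$. Suppose $\|Z\|<\frac\epsilon4$. As $c\geq\frac\epsilon2$ on $\Ran(p_0)$, the operator $d=p_0(c+sZ)p_0$ is invertible on $\Ran(p_0)$ with $\|d^{-1}\|\leq\frac4\epsilon$. In the grading given by $p_-$, $p_0$, $p_+$,
$$
c+sX\;=\;\begin{pmatrix}\one&0&0\\ \ast&d&p_0sZp_+\\ \ast&p_+Zp_0&a\end{pmatrix}\;.
$$
This is invertible if and only if the Schur complement $a'=a-p_+Zp_0\,d^{-1}p_0sZp_+$ is invertible on $\Ran(p_+)$. The subtracted term depends only on $Z$ and has norm at most $\frac\epsilon4$. Thus $(Z,a')$ can be used as coordinates in place of $(Z,a)$. The open set
$$
\Oo\;=\;\big\{X\in\gL\,:\,\|Z\|<\tfrac\epsilon4\,,\;\|a'\|<2\epsilon\big\}
$$
contains $X_T$, and its elements have norm less than $3\epsilon$. So the operators in $\LM$ with graph $L_X$ for some $X\in\Oo$ form a neighborhood $\Nn$ of $T$ within distance $4\epsilon$ of $T$.

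By the above, $\Nn\cap\UM$ is homeomorphic to the product of the ball $\|Z\|<\frac\epsilon4$ with the set of invertible $a'\in p_+\Bb p_+$ of norm less than $2\epsilon$. If $p_+=0$, the second factor is absent. Otherwise it is, by rescaling, homotopy equivalent to the general linear group of an infinite dimensional complex, real or quaternionic Hilbert space, and hence contractible \cite{Kui}.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-isometries}. By Lemmas~\ref{lem-local} and \ref{lem-chart}, the inclusion $\Xx\cap\UM\subset\Xx$ is a weak homotopy equivalence for every open subset $\Xx$ of $\LM$. By Lemma~\ref{lem-Lagrangian} this applies to $\GI$ and $\FI$, and one has $\GI\cap\UM=\GU$ and $\FI\cap\UM=\FU$.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Corollary~\ref{coro-conjecture}. The formulas \eqref{eq-invariants} make sense on $\GI$. The Riesz projections in the proof of Lemma~\ref{lem-constant} are gap continuous, and the identity $P^\sharp=P$ extends from the dense subset $\GU$ to $\GI$. Hence this proof shows that the invariants are locally constant on $\GI$. By Theorems~\ref{theo-components} and \ref{theo-isometries}, their level sets are the path components. Being open, they are also the connected components. Corollary~\ref{coro-K} only depends on the weak homotopy type.
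\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Remark} The conjecture in \cite{SV1} is stated without an assumption on the dimensions of $\Kk_\pm$, but the remaining cases are trivial. If both are finite, $\GI$ is a connected pseudo-unitary group. If exactly one is finite, then the isotropic subspace $\Ran(p_+)$ above is finite dimensional, so that $\LM=\UM$. Moreover $q(J)=\pm\one$, so $q(T)$ is unitary for all $T\in\UM$, and $\GI$ is empty.
\hfill$\diamond$

\subsection{Essentially $\RM$-gapped $J$-selfadjoints}
\label{sec-selfadjoints}

\begin{theo}
\label{theo-selfadjoints}
In all five cases, the inclusion $\GS\subset\FS$ is a weak homotopy equivalence, and both sets have the weak homotopy type of $\Omega\FM$. For kind $(1,1)$ they have two components, labelled by $\dim\Ker(H)\bmod2$. In the other four cases they are path connected.
\end{theo}

Let $\KS$ be the set of $J$-selfadjoint $H$ for which $JH$ has compact resolvent. Bounded operators are relatively compact with respect to such an $H$, so $\KS\subset\FS$. The next two lemmas identify this subset. The reduction to compact resolvents parallels the results of \cite{Joa,Pro} on selfadjoint Fredholm operators, and the complex case of Lemma~\ref{lem-Cayley} is contained in those works.

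\begin{lemma}
\label{lem-compact}
The inclusion $\KS\subset\FS$ is a homotopy equivalence.
\end{lemma}

\noindent{\bf Proof.} Choose an injective compact operator $\kappa\geq0$ commuting with $J$ and $\Theta$, which exists by averaging. For $t\in[0,1]$ set $\kappa_t=(1-t)\one+t\kappa$ and
$$
H_t\;=\;\kappa_t^{-1}H\kappa_t^{-1}\;,
$$
with the natural domain of the product. This operator anti-commutes with $\Theta$. To study it near a given $H'\in\FS$, let $P$ be the orthogonal projection on $\Ker(H')$. Then $H'+JP$ has a bounded inverse. The same holds for $H'+C$ with $C=eJPe$, if $e$ is the finite rank spectral projection of $\kappa$ for $[\delta,\infty)$ and $\delta>0$ is small. Hence $R=(H+C)^{-1}$ is bounded and norm continuous for $H$ near $H'$, and $R^\sharp=R$. As $\Ran(C)\subset\Ran(\kappa_t)$ for all $t$, one has, including domains,
$$
H_t\;=\;(\kappa_tR\,\kappa_t)^{-1}\,-\,(\kappa_t^{-1}e)\,C\,(\kappa_t^{-1}e)\;.
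$$
Both the injective operator $\kappa_tR\,\kappa_t$ and the finite rank term are invariant under $\sharp$ and norm continuous in $(H,t)$, up to and including $t=1$. Thus $H_t$ is $J$-selfadjoint and gap continuous in $(H,t)$.

Modulo compact operators, $\one-\lambda\,\kappa_tR\,\kappa_t$ equals $\one-\lambda(1-t)^2R$. Therefore $H_t-\lambda\,\one$ is Fredholm if and only if $H-\lambda(1-t)^2\,\one$ is, and so $H_t\in\FS$. Finally, $H_t\in\KS$ if and only if $\kappa_tR\,\kappa_t$ is compact. This holds for $t=1$, and for all $t$ if $H\in\KS$.
\hfill$\Box$

\vspace{.2cm}

The following device is due to Dixmier and Douady \cite{DD}. On $L^2([0,1])\otimes\CM^2$, let $u_t$ for $t>0$ and $v_t$ for $t<1$ be the isometries obtained by affine rescaling of $[0,1]$ onto $[0,t]$ and $[t,1]$ respectively. They are strongly continuous, have complementary orthogonal ranges, and $u_1=v_0=\one$. For injective compact operators $Y_0$ and $Y_1$, the formula
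\begin{equation}
\label{eq-DD}
Y_t\;=\;(1-t)\,v_tY_0v_t^*\,+\,t\,u_tY_1u_t^*
\end{equation}
defines injective compact operators connecting $Y_0$ to $Y_1$. They are norm continuous in $(t,Y_0,Y_1)$, and $\|Y_t\|\leq\max\{\|Y_0\|,\|Y_1\|\}$.

\begin{lemma}
\label{lem-Cayley}
$\KS$ has the weak homotopy type of $\Omega\FM$.
\end{lemma}

\noindent{\bf Proof.} Let $\VM$ be the set of unitaries $V$ on $\Kk$ such that $V-\one$ is compact and $\Theta V\Theta^{-1}=V^\tau$. By polar decomposition, $\VM$ is a deformation retract of the set of invertible $\one+K$ with $K$ compact and $\Theta K\Theta^{-1}$ equal to $K$ for $\tau=1$ and to $K^*$ for $\tau=-1$. By \cite[Theorem~A]{Pal1}, an open subset of a Banach space is homotopy equivalent to the direct limit of its intersections with the ranges of an increasing sequence of finite rank projections converging strongly to the identity. Apply this to the compressions of $K$ to $\Theta$-invariant subspaces of dimension $2n$. On such a subspace, the unitaries with the given symmetry form $\mathrm{U}(2n)$ in the complex case, and $\mathrm{O}(2n)$, $\mathrm{U}(2n)/\mathrm{Sp}(n)$, $\mathrm{Sp}(n)$, $\mathrm{U}(2n)/\mathrm{O}(2n)$ for $j=0,2,4,6$. Comparison with Table~\ref{tab-types} shows $\VM\simeq\Omega\FM$.

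The Cayley transform $H\mapsto(JH-\imath\,\one)(JH+\imath\,\one)^{-1}$ is a homeomorphism from $\KS$ onto $\Yy=\{V\in\VM:\Ker(V-\one)=\{0\}\}$. It remains to check the hypotheses of Lemma~\ref{lem-local} for $\Yy\subset\VM$. Let $V_0\in\VM$ and choose a small $\epsilon>0$ with $e^{\pm\imath\epsilon}\notin\sigma(V_0)$. For $V$ near $V_0$, the spectral projection $P_V$ for the arc $\{e^{\imath\varphi}:|\varphi|<\epsilon\}$ is continuous in $V$, commutes with $\Theta$ and has a finite dimensional kernel. Set $P=P_{V_0}$ and let $V'_0$ be the restriction of $V_0$ to $\Ker(P)$. Identify $\Ran(P)$ with $L^2([0,1])\otimes\CM^2$ in such a way that $\Theta$ is complex conjugation, followed by $I=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ if $\eta=-1$. Let $\Oo$ be the set of injective, compact and skewadjoint $Y$ on $\Ran(P)$ with $\|Y\|<\epsilon$ and $\Theta Y\Theta^{-1}=\tau Y$. If $y$ is a small, real, injective and selfadjoint compact operator on $L^2([0,1])$, then $\Oo$ contains $y\otimes I$ for $\tau=1$ and $\imath\,y\otimes\one$ otherwise. By \eqref{eq-DD}, $\Oo$ is contractible. The operators $V'_0\oplus e^Y$ with $Y\in\Oo$ thus form a non-empty contractible subset of $\Yy$ within distance $2\epsilon$ of $V_0$. In particular, $\Yy$ is dense.

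Now let $V\in\Yy$ be close to $V_0$, and let $w$ be the unitary in the polar decomposition of $PP_V+(\one-P)(\one-P_V)$. It is close to $\one$, commutes with $\Theta$ and satisfies $wP_Vw^*=P$. The path $w^tVw^{-t}$ leads within $\Yy$ from $V$ to an operator $V'\oplus e^Y$ with $Y\in\Oo$ and $V'$ close to $V'_0$. Then the unitary part of $(1-t)V'+tV'_0$ deforms $V'$ into $V'_0$, preserving the symmetry and without creating an eigenvalue $1$. Both deformations are continuous in $V$, and they stay within distance $3\epsilon$ of $V_0$ if $V$ ranges over a sufficiently small neighborhood. Followed by the contraction of $\Oo$, they give the contraction required in Lemma~\ref{lem-local}.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-selfadjoints}. For $H\in\FS$ and $B\in\kL$ set $H_B=H+\imath B$, and let $\Gamma=(0,\infty)$. Then (a), (b) and (c) of Section~\ref{sec-generic} hold for $\FS$ and $\GS$ in place of $\FU$ and $\GU$. Indeed, (a) follows from the facts recalled after Definition~\ref{def-unbounded}. Property (b) follows from $H^*=JHJ$ and analytic Fredholm theory, now with $z'=-z$. In (c), $H_B$ is regarded as a bounded operator from $\Dd(H)$ with the graph norm to $\Kk$. The derivative in the direction $Y$ is $\imath Y$, so that $\mu(z)=\imath$. The proofs of Lemmas~\ref{lem-codim} and \ref{lem-fibre} and of Proposition~\ref{prop-generic} use only these properties, with $M_n(B)$ now acting from $\Dd(H)\oplus\CM^m$ to $\Kk\oplus\CM^m$. Hence $\GS\subset\FS$ is a weak homotopy equivalence.

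The weak homotopy type is given by Lemmas~\ref{lem-compact} and \ref{lem-Cayley}, and the number of path components by (F2). For kind $(1,1)$, the selfadjoint Fredholm operator $JH$ anti-commutes with $\Theta$. Its non-zero eigenvalues near $0$ therefore come in pairs, so the parity of $\dim\Ker(H)$ is locally constant. It takes both values on $\FM\subset\GS$.
\hfill$\Box$

\vspace{.2cm}

In the complex case, Theorem~\ref{theo-selfadjoints} implies that the signature on $\FH$ has no homotopy invariant extension to $\GS$. The reason is that eigenvalues can escape through infinity, which cannot happen on the compact set $\SM^1$.

\vspace{.2cm}

\noindent{\bf Example} Let $\Kk=L^2([0,1])\otimes\CM^2$ with $J$ acting on the second factor. Choose compact operators $A_0,A_1:\Kk_+\to\Kk_-$ with dense range such that $A_0$ is injective and $\Ker(A_1)$ is spanned by a unit vector $\phi$. Set $Y_0=\imath\widehat{A}_0$ and $Y_1=\imath\widehat{A}_1+\phi\phi^*$. The operators $Y_t$ in \eqref{eq-DD} are injective, compact and $J$-hermitian, so $H_t=Y_t^{-1}$ is a gap continuous path in $\GS$. For $t>0$, its real spectrum consists of the simple eigenvalue $t^{-1}$, which has signature $1$. On the other hand, $H_0$ has no real spectrum.
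\hfill$\diamond$

\end{document}
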